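\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\proof}{\noindent\emph{Proof}\/.\quad}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\quad}
\title{On the face numbers of random sections of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The mean number $f(j,k,n)$ of $j$-faces of a random central $k$-dimensional
section of the $n$-cube is written as a double integral, and is evaluated up to
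a factor $1+o(1)$ in the entire range $0\le j<k<n$. When $k$ is proportional to
$n$ we also prove, for every $j$, that the section itself has
$(1+o(1))f(j,k,n)$ faces of dimension $j$ with probability tending to $1$.
\end{abstract}

\section{Introduction}

We study the number $Z$ of $j$-dimensional faces of $X\cap[-1,1]^n$, where $X$
is a random $k$-dimensional subspace of $\R^n$ with rotation invariant
distribution. Throughout, $0\le j<k<n$ and
$$f=f(j,k,n)=\ex Z,\qquad s=k-j,\qquad d=n-k.$$
Almost surely the section is a simple polytope, and its $j$-faces are the
non-empty intersections of $X$ with the $(d+j)$-faces of the cube (see
\cite{KS}). Hence
$$f=2^s\binom ns\,p,$$
where $p$ is the probability that $X$ meets a given $(d+j)$-face. We denote
independent standard Gaussian variables by $g,g_0,g_1,\dots$, and put
$$\Phi(x)=\pr\{|g|\le x\},\qquad R(x)=e^{x^2/2}\int_x^\infty e^{-y^2/2}\,dy.$$

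Lonke \cite{Lonke} computed $f(0,k,n)$, and proved for $j\ge1$ that
$$\frac{f(0,s,n)}{f(j,k,n)}<\sqrt{\frac{2\alpha}{\pi}}
\int_0^\infty e^{-\alpha x^2/2}\Phi(x)^j\,dx,\qquad \alpha=\frac{js}{n-s}.$$
This lower bound for $f$ is asymptotically sharp when $s$ and $d$ are fixed. In
general it is not of the right order: for fixed $k$ it misses a factor
$(\log n)^{j/2}$. Our aim is an estimate which is sharp everywhere.

Section~2 extends Lonke's formula for vertices to faces of every dimension:
\begin{equation}\label{eq:exact}
p=\binom{d+j}{j}\,\ex\,e^{-kM^2/2-M|Y|},\quad
M=\max_{1\le i\le d}|g_i|,\quad Y=\sqrt s\,g_0+\sum_{i=d+1}^{d+j}|g_i|.
\end{equation}

In \S3 we evaluate (\ref{eq:exact}). Define $t>0$ and $\tau\ge0$ by
\begin{equation}\label{eq:ttau}
t\,e^{t^2/2}\int_0^te^{-y^2/2}\,dy=\frac dk,\qquad \tau R(\tau)=\frac jk.
\end{equation}
The solutions are unique, since both left hand sides are increasing; note that
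$\tau R(\tau)=\int_0^\infty e^{-y-y^2/2\tau^2}dy$ for $\tau>0$. Put
$$A=k\Big(1+\frac{nt^2}{d}\Big),\qquad v=k\Big(1-\frac{s\tau^2}{j}\Big),\qquad
\frac1{\sigma^2}=\frac1v-\frac1A,$$
with $v=k$ when $j=0$, and
$$\Lambda=\binom{d+j}{j}\Phi(t)^d\,(1-\Phi(\tau))^j\,e^{k(\tau^2-t^2)/2}\,
\frac{kt}{\sqrt{A-v}}.$$
The main result is that, as $\min(k,d)\to\infty$, uniformly in all other
parameters,
\begin{equation}\label{eq:main}
\begin{aligned}
p&\sim\Lambda\,\big[R(\sigma(t-\tau))+R(\sigma(t+\tau))\big]
&&\text{if }\tau\le t,\\
1-p&\sim\Lambda\,\big[R(\sigma(\tau-t))-R(\sigma(\tau+t))\big]
&&\text{if }\tau\ge t.
\end{aligned}
\end{equation}
Here $\sim$ means that the ratio tends to $1$. We give a separate formula for
fixed $d$, again uniform in $j$, and the case of fixed $k$ is known. So $f$ is
determined asymptotically along every sequence with $n\to\infty$. As a corollary
we get upper and lower bounds for $f$ which differ by an absolute constant
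factor for all $j,k,n$.

In high dimensions a mean may owe its size to exponentially rare sections. In
\S4 we show that this is not so when $k/n$ stays away from $0$ and $1$. In that
case, uniformly in $j$,
\begin{equation}\label{eq:lln}
\ex\,|Z/f-1|\to0\qquad\text{as }n\to\infty.
\end{equation}
This is immediate when $p\to1$. Its content lies in the cases where $p$ is
exponentially small, as it is for vertices, or tends to a limit in $(0,1)$. We
do not prove (\ref{eq:lln}) in general when $k/n$ tends to $0$ or to $1$.

By duality, $Z$ is distributed as the number of $(s-1)$-faces of the convex hull
of $\pm G_1,\dots,\pm G_n$, where the $G_i$ are independent Gaussian vectors in
$\R^k$. Also, $p$ is the probability that $\ell_1$-minimization recovers a given
$s$-sparse vector from $k$ Gaussian measurements. Much of the earlier work uses
one of these languages. Affentranger and Schneider \cite{AS} expressed mean face
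numbers of random projections as sums of products of angles. Kabluchko and Seidel
\cite{KS} made these sums explicit for sections of the cube. B\"or\"oczky and
Henk \cite{BH} proved that for fixed $k$
\begin{equation}\label{eq:BH}
f\sim\frac{2^k}{\sqrt k}\binom kj\,\beta(T^{s-1},T^{k-1})\,(\pi\log n)^{(k-1)/2},
\end{equation}
where $\beta$ is the internal angle of the regular simplex $T^{k-1}$ at an
$(s-1)$-face.

For $j,k$ proportional to $n$, Vershik and Sporyshev \cite{VS} treated the
simplex. Donoho \cite{Don} found the threshold at which $p$ tends to $1$, and
Donoho and Tanner \cite{DT} studied it for $k=o(n)$; see also \cite{ALMT}.
Stojnic \cite{Sto} determined the exponential rates of $p$ and $1-p$ in the
proportional case. Goldstein, Nourdin and Peccati \cite{GNP} showed that the
transition has a Gaussian profile, and Kabluchko \cite{Kab} recently obtained the
underlying limit theorem for arbitrary cones. These results give $\log p$ to
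leading order, or $p$ up to an additive error, whereas (\ref{eq:main}) has a
small relative error, in both tails, with no relation imposed on $j,k,n$. For
facets of non-symmetric Gaussian polytopes, estimates with growing $k$ are due to
B\"or\"oczky, Lugosi and Reitzner \cite{BLR}. Laws of large numbers and central
limit theorems for Gaussian polytopes are known in fixed dimension \cite{HR,BV}.
I know of no earlier proof of (\ref{eq:lln}) in the proportional case, beyond the
range $p\to1$.

Two standard devices are used. Faces of a simple polytope are counted at their
highest vertices, as in the theory of $h$-vectors \cite{Zie}. The proof of
(\ref{eq:lln}) is a size-biased form of the second moment method, which is known
to work well for other systems of symmetric constraints \cite{APZ}.

\section{Marked vertices}

We write $P_N$ for the orthogonal projection onto a subspace $N$, and $P_I$ for
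the projection onto the coordinate subspace $\R^I$. If $X$ and $L$ have
complementary dimensions, $[X,L]$ is the volume of the parallelepiped spanned by
orthonormal bases of $X$ and $L$. Given $X$, let $\nu$ be a uniformly distributed
unit vector of $X$.

\begin{lem}\label{lem:rho}
Let $\dim L=d$, let $e\perp L$ be a unit vector, and let $h>0$. Let $u$ be a
positive multiple of the point $X\cap(he+L)$, and let $\lambda\in L^\perp$ be
such that $P_X\lambda$ is a positive multiple of $\nu$. The lengths of $u$ and
$\lambda$ can be chosen at random so that the following holds.

{\rm(i)} With $\eta=\ip ue$ and $\zeta=\ip\lambda e$, the density of
$(u,\lambda)$ on $(\R_+e+L)\times L^\perp$ is
$$\rho(u,\lambda)=(2\pi)^{-n/2}(\eta+|\zeta|)
\exp\big(-\tfrac12|u|^2-\tfrac12|\lambda|^2-|\ip u\lambda|\big).$$

{\rm(ii)} Given $(u,\lambda)$, the density of $X$ with respect to the invariant
measure on subspaces containing $u$ is proportional to
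$[X,L]^2|P_X\lambda|^{-k}$.
\end{lem}

\proof Identify $L^\perp$ with $\R^k$ and $e$ with $e_1$. Write
$X=\{(Gy,G'y):y\in\R^k\}$ with standard Gaussian matrices $G,G'$ of $k$ and $d$
rows. By rotation invariance, $\nu$ may be taken to be the direction of the
functional $(Gy,G'y)\mapsto\ip by$, where $b$ is an independent standard Gaussian
vector. Thus $\lambda$ is a positive multiple of $(G^T)^{-1}b$.

Let $a$ be the first row of $G$, and let $G_1$ consist of the other rows. Let
$\theta\in\ker G_1$ be the unit vector for which $\eta=\ip a\theta>0$. We may
take $u=(\eta e,G'\theta)$, and $G'\theta$ is a standard Gaussian vector
independent of $G$ and $b$. Put $b_0=\ip b\theta$. The first coordinate of
$(G^T)^{-1}b$ is $b_0/\eta$. The others form the solution $y$ of
$G_1^Ty=b-(b_0/\eta)a$. Given $\eta,b_0,G_1$, the right hand side is Gaussian in
$\theta^\perp$, with coordinates of variance $1+b_0^2/\eta^2$.

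Now $G_1G_1^T$ is a Wishart matrix of order $k-1$ with $k$ degrees of freedom.
So $y$ is distributed as $(1+b_0^2/\eta^2)^{1/2}\xi/\chi$, where $\xi$ is
standard Gaussian in $\R^{k-1}$ and $\chi$ is an independent chi variable with
two degrees of freedom. Writing $(\eta,b_0)=\chi'(\cos\vartheta,\sin\vartheta)$,
we may take $\lambda=(\chi\sin\vartheta,\xi)$. The density of
$(\eta,|\zeta|)=(\chi'\cos\vartheta,\chi|\sin\vartheta|)$ at $(\alpha,\beta)$ is
found by substituting $r=|\tan\vartheta|$:
$$\frac{2\alpha\beta}{\pi}\,e^{-(\alpha+\beta)^2/2}
\int_0^\infty(1+r^{-2})\,e^{-(\alpha r-\beta/r)^2/2}\,dr
=\sqrt{\frac2\pi}\,(\alpha+\beta)\,e^{-(\alpha+\beta)^2/2}.$$
As $\ip u\lambda=\eta\zeta$, this proves (i).

We choose the lengths conditionally independent of $X$, given the directions. By
the linear Blaschke--Petkantschin formula \cite[\S7.2]{SW}, given the line
$X\cap(\R e+L)$, the density of $X$ is proportional to $[X,L]$. The map
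$P_X:L^\perp\to X$ has determinant $[X,L]$. So, given $X$, the direction of
$\lambda$ has density $[X,L](|\lambda|/|P_X\lambda|)^k$ on the sphere of
$L^\perp$. The product of the two densities gives (ii).\qed

\begin{prop}\label{prop:exact}
Formula {\rm(\ref{eq:exact})} holds for all $0\le j<k<n$.
\end{prop}

\proof A $d$-face $F$ of the cube is determined by its center
$z\in\{-1,0,1\}^n$, whose support $S$ has $k$ elements. Apply
Lemma~\ref{lem:rho} to its affine hull, so that $L=\R^{S^c}$ and $e=z/\sqrt k$.
The subspace $X$ meets $F$ if and only if $u$ lies in the cone generated by $F$,
and then $X\cap F$ is a vertex of the section.

The $j$-faces through this vertex are obtained by releasing the constraints
$z_iy_i=1$ for $i$ in a $j$-element set $J\subset S$. On $X$ the functional
$\ip\nu y$ is a positive multiple of $\sum_{i\in S}\lambda_iy_i$. It therefore
attains its maximum over such a face at our vertex if and only if
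$z_i\lambda_i>0$ for all $i\in J$. Almost surely every face has exactly one
highest vertex. So $Z$ is the number of pairs $(F,J)$ for which $(u,\lambda)$
belongs to the convex cone
$$K_{F,J}=\operatorname{cone}(F)\times
\{\lambda\in\R^S:\ z_i\lambda_i>0\text{ for }i\in J\}.$$
We call such a quadruple $\omega=(F,J,u,\lambda)$ a \emph{marked vertex}.

Put $M=\max_{i\notin S}|u_i|$ and $Y=\ip z\lambda=\sqrt k\,\zeta$. The condition
on $u$ is $\eta\ge\sqrt kM$, and
$$\int_{\sqrt kM}^\infty(\eta+|\zeta|)\,e^{-\eta^2/2-\eta|\zeta|}\,d\eta
=e^{-kM^2/2-M|Y|}.$$
The remaining $n$ variables carry the standard Gaussian density, with $j$ sign
conditions. Hence $\int_{K_{F,J}}\rho=2^{-j}\,\ex\,e^{-kM^2/2-M|Y|}$, with $M,Y$
as in (\ref{eq:exact}). The number of pairs $(F,J)$ is
$2^k\binom nk\binom kj=2^k\binom ns\binom{d+j}j$.\qed

\head{Remarks}

1. Since $\ex\,e^{-x^2/2-x|g|}=1-\Phi(x)$, the case $j=0$ reads
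$p=\pr\{|g|>\sqrt kM\}$. This is Lonke's formula.

2. Without the absolute value, the right hand side of (\ref{eq:exact}) equals
$1$. Indeed, $\Phi(M)$ is the largest of $d$ uniform variables, so
\begin{equation}\label{eq:one}
\binom{d+j}{j}\ex\,e^{-kM^2/2-MY}=\binom{d+j}{j}\ex\,(1-\Phi(M))^j=1.
\end{equation}

\section{The mean number of faces}

\begin{thrm}\label{thm:mean}
{\rm(a)} As $\min(k,d)\to\infty$, the formulas {\rm(\ref{eq:main})} hold
uniformly in $j$. Moreover $p\ge\frac12-o(1)$ if $\tau\ge t$, and $p\to1$ if
$\sigma(\tau-t)\to\infty$.

{\rm(b)} If $d$ is fixed and $n\to\infty$, then uniformly in $j$
$$p\sim\pr\Big\{g_1^2+\dots+g_d^2\le
\frac{2}{\pi n}\big((j+1)\cdots(j+d)\big)^{2/d}\Big\}.$$
\end{thrm}

We use three standard facts about log-concave functions in a fixed dimension
(see for instance \cite{CS}).
\begin{itemize}
\item[(L1)] If log-concave functions on a half-plane converge pointwise to a
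positive integrable function, they are eventually bounded by one function
$Ce^{-c|y|}$.
\item[(L2)] If log-concave probability densities converge weakly to a
non-degenerate Gaussian density, they converge uniformly.
\item[(L3)] A log-concave probability density with covariance at least $c\,\Id$
is bounded by a constant depending only on $c$ and the dimension.
\end{itemize}
Uniformity is proved by arguing along arbitrary sequences of parameters, and we
pass to subsequences freely.

\medskip
\noindent\emph{Proof of\/} (a).\quad Let $\varphi$ be the density of $Y$, and let
$m(x)=d\,\Phi(x)^{d-1}\Phi'(x)e^{-kx^2/2}$. For signs $\alpha,\beta$ put
$$I_{\alpha\beta}=\binom{d+j}{j}\int_0^\infty\!\!\int_0^\infty
m(x)\,e^{-\alpha xy}\varphi(\beta y)\,dx\,dy.$$
By (\ref{eq:exact}) and (\ref{eq:one}),
\begin{equation}\label{eq:III}
p=I_{++}+I_{+-},\qquad 1=I_{++}+I_{--}.
\end{equation}
The variable $Y$ is the sum of the coordinates of a standard Gaussian vector of
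$\R^k$ conditioned to a convex set. By Pr\'ekopa's theorem
$\varphi(y)e^{y^2/2k}$ is therefore log-concave. Each integrand is thus a product
of log-concave functions,
\begin{equation}\label{eq:lc}
d\,\Phi(x)^{d-1}\Phi'(x)\cdot e^{-(kx+\alpha y)^2/2k}\cdot
\varphi(\beta y)e^{y^2/2k}.
\end{equation}

Consider first $m$. Put $r=\Phi'/\Phi$ and $\psi=d\log\Phi-kx^2/2$, so that
$m=d\,re^\psi$. By (\ref{eq:ttau}), $d\,r(t)=kt$ and $\psi'(t)=0$. Also
$-\psi''=k+d(xr+r^2)$, which equals $A$ at $t$. From $1/x-x/2\le r(x)\le1/x$ we
get $A/k=1+t^2+tr(t)\ge2$ and $1/t\le t+r(t)$. Since $A\ge kt^2$ and
$A\ge d\,r(t)^2$, it follows that $(t+1/t)/\sqrt A\to0$. As
$|(\log r)'|\le x+1/x$, both $r$ and $\psi''$ are asymptotically constant on
$|x-t|\le C/\sqrt A$. Hence
$$m(t)=kt\,\Phi(t)^de^{-kt^2/2},\qquad
\frac{m(t+\xi/\sqrt A)}{m(t)}\to e^{-\xi^2/2}.$$

Next write
$\varphi(y)=e^{k\tau^2/2}(1-\Phi(\tau))^je^{\tau y}\tilde\varphi(y)$. Then
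$\tilde\varphi$ is the density of the sum of an $N(-s\tau,s)$ variable and $j$
independent copies of $g-\tau$ conditioned to be positive. These copies have mean
$1/R(\tau)-\tau=s\tau/j$ and variance $1-ks\tau^2/j^2\le1$. So the sum has mean
$0$ and variance $v$, and
$$s\le v\le k,\qquad v\le\sigma^2\le2v.$$
The third central moment of a log-concave variable is controlled by its variance.
The Lyapunov ratio of the $j$ copies, relative to $v$, is thus
$O(\max(j,s)^{-1/2})=o(1)$. By (L2),
$\sqrt{2\pi v}\,\tilde\varphi(y)=e^{-y^2/2v}+o(1)$ uniformly in $y$.

Put $b=\alpha t-\beta\tau$, and suppose that $\sigma b$ is bounded below.
Substitute $x=t+\xi/\sqrt A$ and $y=\ell\eta$, where
$\ell=\sigma/(1+\sigma|b|)$. For fixed $\xi$ and $\eta$ the integrand, divided by
its value at $(t,0)$, is
$$\exp\Big(-\frac{\xi^2}{2}-\frac{\alpha\ell}{\sqrt A}\,\xi\eta
-\frac{\ell^2\eta^2}{2v}-b\ell\eta\Big)+o(1).$$
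The coefficients are bounded, and we may assume that they converge. Integration
of the exponential in $\xi$ gives
$\sqrt{2\pi}\exp(-\ell^2\eta^2/2\sigma^2-b\ell\eta)$, so the limit is integrable.
By (L1) and dominated convergence,
\begin{equation}\label{eq:I}
I_{\alpha\beta}\sim\frac{\Lambda}{\sigma}\int_0^\infty e^{-y^2/2\sigma^2-by}\,dy
=\Lambda R(\sigma b).
\end{equation}
With (\ref{eq:III}), this proves the first formula in (\ref{eq:main}).

Let $\tau\ge t$. By (\ref{eq:III}), $1-p$ is obtained by inserting the factor
$1-e^{-2xy}$ into $I_{--}$. Divided by $1-e^{-2t\ell}$, this factor is at most
$(1+x/t)(1+\eta)$. Its ratio to $1-e^{-2ty}$ lies between $1$ and
$x/t=1+o(1)\xi$. The same argument therefore gives
$$1-p\sim\frac\Lambda\sigma\int_0^\infty
e^{-y^2/2\sigma^2-(\tau-t)y}(1-e^{-2ty})\,dy,$$
which is the second formula. Finally, dropping the factor $e^{(\tau-t)y}\ge1$
from $I_{++}$ shows that $I_{++}\ge(1-o(1))\Lambda R(0)$, while
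$I_{--}\sim\Lambda R(\sigma(\tau-t))$. As $R$ decreases to $0$, the last two
assertions follow from (\ref{eq:III}).\qed

\noindent\emph{Proof of\/} (b).\quad Assume that $j/\sqrt n\to a\in[0,\infty]$.
Suppose first that $a>0$. Regard $X$ as the kernel of a Gaussian $d\times n$
matrix. Then $p$ is the probability that
$\sqrt s\,G_0\in\sum_{i=1}^{d+j}[-G_i,G_i]$, for independent standard Gaussian
vectors $G_i\in\R^d$. By the law of large numbers for support functions, this
zonotope divided by $d+j$ tends to the ball of radius $\sqrt{2/\pi}$. So
$p\to\pr\{|G_0|\le a\sqrt{2/\pi}\}$, as claimed.

If $a=0$, then $Y/\sqrt k$ tends in law to $g$. Substituting $M=x/\sqrt k$ in
(\ref{eq:exact}), dominated convergence gives
$$p\sim\binom{d+j}{j}\Big(\frac2{\pi k}\Big)^{d/2}
\int_0^\infty d\,x^{d-1}(1-\Phi(x))\,dx.$$
The integral is $\ex|g|^d=d!\,\kappa_d$, where
$\kappa_d=2^{-d/2}/\Gamma(d/2+1)$. Since $\pr\{|G_0|\le r\}\sim\kappa_dr^d$ as
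$r\to0$, the claim follows.\qed

\begin{cor}\label{cor:const}
For all $0\le j<k<n$, the number $f(j,k,n)$ lies between two positive absolute
constant multiples of
$$2^s\binom ns\frac{\Lambda}{1+\sigma(t-\tau)}\quad\text{if }\tau\le t,\qquad
\text{and of}\quad 2^s\binom ns\quad\text{if }\tau\ge t.$$
\end{cor}

\proof It suffices to bound the ratio along sequences with $n\to\infty$ in which
$\min(k,d)\to\infty$, or $d$ is fixed, or $k$ is fixed. The first case follows
from part (a), since $R(x)\asymp1/(1+x)$ for $x\ge0$.

For fixed $d$ we have $kt^2\to d$ and $A\sim2k$. If $\tau\ge t$, then
$j\ge c\sqrt n$ and $p\asymp1$ by part (b). If $\tau\le t$, then $j\le C\sqrt n$,
$\sigma t\asymp1$ and $\Lambda\asymp((j+1)/\sqrt n)^d\asymp p$.

For fixed $k$, both $\tau$ and $\sigma$ are bounded, $\sigma\ge1$,
$t^2\sim2\log n$, $e^{-t^2/2}\asymp t/n$, $\Phi(t)^d\asymp1$ and $A\asymp t^2$.
Hence $\Lambda/t\asymp t^{k-1}n^{-s}$, in agreement with (\ref{eq:BH}).\qed

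\section{Typical sections}

\begin{thrm}\label{thm:lln}
Fix $\delta_0>0$. Then $\ex\,|Z/f-1|\to0$ as $n\to\infty$, uniformly in
$\delta_0n\le k\le(1-\delta_0)n$ and $0\le j<k$.
\end{thrm}

We may assume that $k/n\to\delta\in(0,1)$, so that $t$ has a finite positive
limit. If $p\to1$ the theorem follows from $Z\le f/p$. By
Theorem~\ref{thm:mean} we may thus assume that $\sigma(\tau-t)$ is bounded above.
As $\sigma\ge\sqrt s$, it follows that $\tau$ is bounded, and then that
\begin{equation}\label{eq:regime}
s\ge cn,\qquad\sigma\asymp\sqrt n,\qquad\tau\le t+O(n^{-1/2}).
\end{equation}
We also assume that $\tau/t$ converges. Positive constants $c,C$ may depend on
the sequence but not on $n$. A quantity is \emph{negligible} if it is
$O(e^{-cn})$.

Define a probability $\pr^*$ by choosing $(X,\nu)$ with weight $Z/f$, and then
choosing uniformly one of the $Z$ marked vertices,
$\omega_0=(F_0,J_0,u_0,\lambda_0)$. The law $\mu$ of $\omega_0$ has density
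$\rho/f$ on the disjoint union of the cones $K_{F,J}$. Given $\omega_0$, the law
of $X$ is that of Lemma~\ref{lem:rho}(ii).

\begin{prop}\label{prop:cond}
On an event determined by $(\omega_0,P_X\lambda_0)$, whose $\pr^*$-probability
tends to $1$, we have $\ex^*(Z\mid\omega_0,P_X\lambda_0)\le(1+o(1))f$.
\end{prop}

This implies the theorem. Indeed $\ex^*(f/Z)=1$, so the non-negative variable
$Z/f+f/Z-2$ has integral $o(1)$ over that event. Hence $Z/f\to1$ in
$\pr^*$-probability, and $\ex\min(Z/f,1)=\ex^*\min(1,f/Z)\to1$. Since
$\ex(Z/f)=1$, this is (\ref{eq:lln}).

The proof of the proposition needs four lemmas. The first describes what is left
of $X$ after the conditioning. In the situation of Lemma~\ref{lem:rho}, with $k$
and $d$ large, put
$$V=\spn(u,P_X\lambda),\quad W=\R(\lambda-P_X\lambda),\quad E=V\oplus W,\quad
U=E^\perp.$$
Let $w$ be the unit vector in the direction of $\lambda-P_X\lambda$. Then
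$X=V\oplus X'$ with $X'\subset U$. Also $E=\spn(u,\lambda,\theta)$, where
$\theta$ is the normalized component of $P_X\lambda$ orthogonal to $u$ and
$\lambda$. For a subspace $N$ of dimension $d$ put $N'=P_U(N\cap W^\perp)$. Note
that
\begin{equation}\label{eq:incl}
N\cap U\subset N',\qquad N^\perp\cap U\perp N'.
\end{equation}

\begin{lem}\label{lem:det}
{\rm(i)} $[X,N]=D(N)[X',N']$, where
$$D(N)^2=|P_Nw|^2\det\big(P_V(\Id-P_{N\cap W^\perp})|_V\big)\le1.$$

{\rm(ii)} Given $u,\lambda$ and $|P_X\lambda|$, the density of $\theta$ with
respect to the uniform measure on the sphere of $\{u,\lambda\}^\perp$ is at most
$n^2$. Given also $\theta$, the density of $X'$ with respect to the invariant
measure in $U$ is proportional to $[X',L']^2$.

{\rm(iii)} For invariantly distributed $X$ we have
$\ex[X,L]^2=\binom nk^{-1}$, and, with $q=\dim(L^\perp\cap N)$,
$$\binom nk^2\ex\,[X,L]^2[X,N]^2\le
\frac{(k+1)(k+2)(d+1)(d+2)}{(n+1)(n+2)(q+1)(q+2)}.$$
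\end{lem}

\proof (i) Take a basis of $N$ consisting of $P_Nw/|P_Nw|$ and an orthonormal
basis of $N\cap W^\perp$. Only the first vector has a component in $W$. Project
the others along $V$.

(ii) The second assertion follows from (i) and Lemma~\ref{lem:rho}(ii). They also
show that the density of $\theta$ is proportional to $D(L)^2$. Under the
conditioning, $P_X\lambda$ is an affine function of $\theta$. Up to a constant,
$D(L)$ is the length of $u\wedge P_X\lambda\wedge\iota_wL$, where $\iota_wL$ is
the contraction with $w$ of the unit $d$-vector of $L$. So $D(L)^2$ is a sum of
squares of polynomials of degree at most $2$ in $\theta$. These polynomials form
a rotation invariant space of dimension at most $n^2$, in which therefore
$\sup Q^2\le n^2\,\ex Q^2$.

(iii) Let $X$ be the range of a Gaussian $n\times k$ matrix $G$. Then
$[X,L]^2=\det(P_{L^\perp}G)^2/\det G^TG$, and the denominator is independent of
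$X$. Its first two moments are $n!/d!$ and $n!(n+2)!/(d!(d+2)!)$, while the
numerator has mean $k!$. Each of $L^\perp,N^\perp$ contains a $q$-dimensional
subspace orthogonal to the other. Integrate out the corresponding rows, and apply
Cauchy--Schwarz to the volumes spanned by the remaining rows. This gives
$$\ex\det(P_{L^\perp}G)^2\det(P_{N^\perp}G)^2\le q!^2\prod_{i=q+1}^ki(i+2),$$
and the assertion follows.\qed

\head{The law $\mu$}
For $\omega=(F,J,u,\lambda)$ put $x=\max|u_i|$ and $Y=\ip z\lambda$. Under $\mu$
the pair $(F,J)$ is uniform and independent of $(x,Y)$. Given these four, the
$u_i$ with $i\notin S$ are independent Gaussian variables conditioned to
$[-x,x]$. Independently, $\lambda$ is Gaussian, conditioned on its signs on $J$
and on $\ip z\lambda=Y$.

Let $\tilde\mu$ be the law obtained by replacing the last condition by the weight
$e^{-\tau'\ip z\lambda}$, with $\tau'$ chosen so that $\ip z\lambda$ has mean
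$Y$. As its variance is always at least $s$, we have $|\tau'-\tau|\le|Y|/s$.
Suppose that $\eps$ is small and
\begin{itemize}
\item[(T1)] $|x-t|\le\eps$ and $|Y|\le\eps n$.
\end{itemize}
Under $\tilde\mu$ the coordinates are then independent and uniformly subgaussian.
Integration by parts and (\ref{eq:ttau}) give
\begin{equation}\label{eq:mom}
\tilde\ex|u|^2=d+O(\eps n),\quad\tilde\ex|\lambda|^2=k-\tau'Y=k+O(\eps n),\quad
\tilde\ex\ip u\lambda=O(\eps n).
\end{equation}

From now on $V,W,E,U,w,\theta$ are those associated with $\omega_0$, and
$S_0,L_0$ belong to $F_0$. Call the data $(\omega_0,P_X\lambda_0)$
\emph{regular} if, for a suitable constant $C$:
\begin{itemize}
\item[(R1)] $\sum y_i^4\le C|y|^4/n$ for all $y\in E$.
\item[(R2)] The smallest angle between $V$ and $\spn F$ is at least $n^{-C}$ for
all $d$-faces $F\ne\pm F_0$. The angle between $W$ and $\R^S$ is at least
$n^{-C}$ whenever $|S|=k$. No non-zero vector of $V$ has $k-1$ zero coordinates.
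\end{itemize}
Given regular data, put $\mathcal E=P_{L_0}E+P_{L_0^\perp}E$. Call $\omega$
\emph{$\eps$-typical} if it satisfies (T1) and the following conditions.
\begin{itemize}
\item[(T2)] $\big||P_Iy|^2-|I|/n\big|\le\eps$ for unit vectors $y\in E$ and
$I=S^c,J,S\setminus J$; and $|S\setminus S_0|\ge(\delta(1-\delta)-\eps)n$.
\item[(T3)] $|P_EP_Iz|\le\eps\sqrt n$ for $I=S$ and $I=S\setminus J$.
\item[(T4)] $|P_{\mathcal E}u|,|P_{\mathcal E}\lambda|\le\eps\sqrt n$. For
$I=S_0,S_0^c$, the Gram matrix of $P_Iu,P_I\lambda$ is within $\eps n$ of
$|I|\operatorname{diag}(1-\delta,\delta)$.
\end{itemize}

\begin{lem}\label{lem:typ}
The data are regular with $\pr^*$-probability tending to $1$. For fixed regular
data and fixed $\eps>0$, the set of $\omega$ that are not $\eps$-typical has
negligible $\mu$-measure, uniformly in the data.
\end{lem}

\proof Under $\mu$, the density of $(M,Y)$ on the two half-planes is given by the
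integrands of $I_{++}$ and $I_{+-}$, divided by $p$. By (\ref{eq:regime}) the
proof of (\ref{eq:I}) applies to both, with $c\le\ell\le C\sqrt n$. It shows that
$Y$ has a bounded density. In the variables $(\sqrt n(M-t),Y/\sqrt n)$ it shows
that, on each half-plane, the density has a maximum of size $O(\sqrt n)$ at
distance $O(1)$ from the origin. By (\ref{eq:lc}) its logarithm is concave, with
Hessian at most $-c\,\Id$ as long as $M\le2t$. Also, given $(M,Y)$, we have
$x>M+y$ with probability at most $e^{-ky^2/2}$. Hence (T1) fails with negligible
probability, for every fixed $\eps$.

Assume (T1). Under $\tilde\mu$, any $\lfloor s/2\rfloor$ of the coordinates in
$S\setminus J$ contribute to $\ip z\lambda$ a Gaussian term of variance at least
$cn$. The density of $\ip z\lambda$ at its mean is at least $c/\sqrt n$, by (L2).
So the conditional law of the remaining coordinates under $\mu$ is at most $C$
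times their law under $\tilde\mu$. After splitting a sum over coordinates into
two parts, we may therefore estimate its deviations under $\tilde\mu$.

Now (T2) follows from (R1) and Hoeffding's inequality for sampling without
replacement. Condition (T3) and the first half of (T4) follow from subgaussian
estimates, since the signs $z_i$ are independent and symmetric. The second half
of (T4) follows from Bernstein's inequality, the randomness of $S$ and $J$, and
(\ref{eq:mom}) with a smaller $\eps$. This proves the second assertion.

In the same way, with probability tending to $1$, the vectors $u_0,\lambda_0$ are
almost orthogonal, have lengths of order $\sqrt n$, and have
$\ell_4$-norms $O(n^{1/4})$. A uniform unit vector of $\{u_0,\lambda_0\}^\perp$
has $\ell_4$-norm $O(n^{-1/4})$ outside a set of measure $e^{-c\sqrt n}$. So (R1)
follows from Lemma~\ref{lem:det}(ii).

For (R2), let $\bar\lambda$ be the normalized component of $\lambda_0$ orthogonal
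to $u_0$, and let $\cos\vartheta=|P_X\bar\lambda|$, $0\le\vartheta\le\pi/2$. Then
$$V=\spn(u_0,\ \bar\lambda\cos\vartheta+\theta\sin\vartheta),\qquad
w=\bar\lambda\sin\vartheta-\theta\cos\vartheta.$$
The following three statements hold with probability tending to $1$.

First, $\cos\vartheta,\sin\vartheta\ge n^{-C}$. Indeed, as $Y$ has a bounded
density, we may assume that
$|P_X\lambda_0|\ge|\ip{u_0}{\lambda_0}|/|u_0|\ge n^{-2}|\lambda_0|$. Under the
invariant measure on subspaces containing $u_0$, the mean of $[X,L_0]^2$ is
$(\eta/|u_0|)^2\binom{n-1}{k-1}^{-1}\ge2^{-n}/n$. So the density in
Lemma~\ref{lem:rho}(ii) is at most $n^{4n}$. Under the same measure,
$\cos^2\vartheta$ has the beta law with parameters $(k-1)/2$ and $d/2$, and the
claim follows for large $C$.

Second, $\theta$ is at distance at least $1/n$ from all the subspaces
$\spn(u_0,\lambda_0,F)$ and $\spn(u_0,\lambda_0)+\R^S$. There are at most $C^n$
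of them, each of codimension at least $cn$, so Lemma~\ref{lem:det}(ii) and a
union bound suffice.

Third, $\big||u_{0,i}|-|u_{0,l}|\big|\ge n^{-3}$ for all $i\notin S_0$ and
$l\ne i$, since these $u_{0,i}$ have bounded conditional densities. So $u_0$ is
at distance at least $cn^{-3}$ from $\spn F$ for every $F\ne\pm F_0$.

Together these give the two angle bounds. The last part of (R2) holds almost
surely, because $u_0$ has no zero coordinate and $\theta$ has a density.\qed

The next lemma is the reason why two faces in correlated positions do not inflate
the conditional mean. Suppose that $\kappa=\tau/t<1$, and put
$$Q(y,y')=\tfrac12y^2+\tfrac12y'^2+\kappa yy',\qquad
\varpi=\frac{s\,e^{-\tau^2/2}}{\sqrt{2\pi}\,kt}.$$
For $\alpha\le\beta$ and $q\in\R$ define
\begin{align*}
\Psi(\alpha,\beta,q)=\int_\alpha^\beta e^{-Q(y,q)}dy
&+\varpi\int_{\R}\big(e^{-Q(\alpha,y)}+e^{-Q(\beta,y)}\big)dy\\
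&+\kappa\Big(\int_{-\infty}^qe^{-Q(\alpha,y)}dy
+\int_q^\infty e^{-Q(\beta,y)}dy\Big).
\end{align*}

\begin{lem}\label{lem:site}
The maximum of $\Psi$ is $\Psi_0=\Psi(-t,t,0)$. If $\lim\kappa<1$ and $r>0$ is
fixed, then $\Psi\le(1-c)\Psi_0$ whenever $|\alpha+\beta|\ge r$ or $|q|\ge r$,
with $c=c(r)>0$. Moreover
$(2\pi)^{-n/2}\varpi^{-s}\kappa^{-j}\Psi_0^n\le n^Cf$, where $0^0=1$.
\end{lem}

\proof Since
$e^{-Q(\alpha,q)}-e^{-Q(\beta,q)}=\int_\alpha^\beta(y+\kappa q)e^{-Q(y,q)}dy$, we
have
\begin{equation}\label{eq:dq}
\frac{\partial\Psi}{\partial q}=-(1-\kappa^2)\,q\int_\alpha^\beta e^{-Q(y,q)}dy.
\end{equation}
So $\Psi$ is largest at $q=0$. There $\Psi=H(\beta)+H(-\alpha)$, where
$$H(\beta)=\int_0^\beta e^{-y^2/2}dy+e^{-\beta^2/2}
\big(\varpi\sqrt{2\pi}\,e^{\kappa^2\beta^2/2}+\kappa R(\kappa\beta)\big).$$
Using $R'(y)=yR(y)-1$ we find
$$H'(\beta)=(1-\kappa^2)\,e^{-\beta^2/2}\big[1-\varpi\sqrt{2\pi}\,\beta
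e^{\kappa^2\beta^2/2}-\kappa\beta R(\kappa\beta)\big].$$
The bracket is positive for $\beta\le0$, and has derivative at most
$-\varpi\sqrt{2\pi}$ for $\beta>0$. At $\beta=t$ it equals $1-s/k-j/k=0$. This
proves the first assertion.

For the second we may take $r<t$. If $\beta$ or $-\alpha$ differs from $t$ by at
least $r/2$, use the formula for $H'$. Otherwise $|q|\ge r$ and
$[\alpha,\beta]\supset[-t/2,t/2]$, and we use (\ref{eq:dq}).

The three terms of $\Psi_0$ are $\sqrt{2\pi}$ times
$$\Phi(t),\qquad2\varpi e^{(\tau^2-t^2)/2},\qquad
\kappa(1-\Phi(\tau))e^{(\tau^2-t^2)/2}.$$
By (\ref{eq:ttau}) they are in the ratio $d:s:j$. The largest of the at most
$(n+1)^2$ terms in the multinomial expansion of $\Psi_0^n$ is therefore the one
with exponents $d,s,j$. Hence
$(2\pi)^{-n/2}\varpi^{-s}\kappa^{-j}\Psi_0^n\le n^C2^s\binom ns\Lambda$, and
Corollary~\ref{cor:const} completes the proof.\qed

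The last lemma treats faces in nearly uncorrelated positions. Fix regular data.
Let $\psi$ be the density on $E\times E$ of $(P_Eu,P_E\lambda)$, under the
restriction of $\mu$ to the set where (T1)--(T3) hold. We always use the version
given by integration over fibers.

\begin{lem}\label{lem:local}
If $\eps$ and $\eps'$ are small enough, then
$$\limsup_{n\to\infty}\ (2\pi)^{3/2}\delta^2(1-\delta)
\int\psi(a,b)\,e^{(|a|^2+|b|^2)/2}\,da\,db\le1+O(\eps),$$
where the integral is over $a\in V$, $b\in W$ with $|a|^2+|b|^2\le\eps'^2n$.
\end{lem}

\proof It is enough to prove this conditionally on $x,Y,S,J$ satisfying (T1) and
(T2), uniformly. Under $\tilde\mu$, with random signs $z_i$, consider
$$T=\big(P_Eu,\ P_E\lambda,\ (\ip z\lambda-Y)/\sqrt n\big)\in E\times E\times\R.$$
It is a sum of $n$ independent vectors. By symmetry its last coordinate is
uncorrelated with the others. By (T2) and (\ref{eq:mom}), the covariance of the
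others is
$$\Sigma=(1-\delta)\Id_E\oplus\delta\,\Id_E+O(\eps).$$
Let $\psi_T$ be the density of $T$ restricted to the signs which satisfy (T3).
The conditional version of $\psi(h,h')$ is $\psi_T(h,h',0)$ divided by the
density of the last coordinate at $0$. This divisor is at least $c$.

Fix signs satisfying (T3), and tilt $\tilde\mu$ by $e^{\ip hu+\ip{h'}\lambda}$,
where $h,h'\in E$ and $|h|\le\sqrt n$. The law of $T$ is log-concave, and we
claim that its covariance is at least $c\,\Id$. For the part involving $\lambda$
this follows from (T2), (T3) and the Gaussian coordinates in $S\setminus J$. For
the independent part $P_Eu$, at most $n/K^2$ indices have $|h_i|>K$. By (R1) they
carry at most $C/K$ of the squared length of a unit vector in $E$. At the other
indices in $S^c$ the variance of $u_i$ is at least $c(K)$, and (T2) gives the
claim for large $K$.

By (L3) the tilted density is bounded. Undoing the tilt and averaging over all
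signs,
$$\psi_T(h,h',0)\le Ce^{-|h|^2-|h'|^2}\,\tilde\ex\,e^{\ip hu+\ip{h'}\lambda}.$$
The variables $h_iu_i+h_i'\lambda_i$ are independent, symmetric and subgaussian.
The logarithm of the last expectation is therefore at most
$\frac12\ip{\Sigma(h,h')}{(h,h')}+C\sum(h_i^4+h_i'^4)$. By (R1), and since
$\max(\delta,1-\delta)<1$, for small $\eps,\eps'$ we get
\begin{equation}\label{eq:dom}
\psi(h,h')\le Ce^{-(1/2+c)(|h|^2+|h'|^2)}\qquad\text{if }|h|^2+|h'|^2\le\eps'^2n.
\end{equation}

By (R1), Lyapunov's theorem applies to $T$, both for random and for fixed signs.
For fixed signs satisfying (T3), (L2) shows that the density of $T$ is uniformly
within $o(1)$ of a Gaussian density with covariance between $c\,\Id$ and
$C\,\Id$. Hence $\psi_T$ is uniformly within $o(1)$ of a $C$-Lipschitz function.
As (T3) has probability tending to $1$, the central limit theorem for random
signs thus holds for $\psi_T$ in the uniform norm. So $\psi$ is within $o(1)$ of
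the Gaussian density with covariance $\Sigma$.

By (\ref{eq:dom}) we may pass to the limit in the integral. Up to $O(\eps)$, its
limit points equal
$$\frac{1}{(2\pi)^3(\delta(1-\delta))^{3/2}}\int_{\R^2}\int_{\R}
e^{-\frac{\delta|a|^2}{2(1-\delta)}-\frac{(1-\delta)b^2}{2\delta}}\,db\,da
=\frac{1}{(2\pi)^{3/2}\delta^2(1-\delta)}.$$
This proves the lemma.\qed

\head{Proof of Proposition \ref{prop:cond}}
Fix regular data. By Lemma~\ref{lem:det}, $X'$ has density
$B=\binom{n-3}{k-2}[X',L_0']^2$ in $U$. We count the $j$-faces at their highest
vertices with respect to a new random direction $\nu'\in X'$. An edge direction
has $k-1$ zero coordinates, so by (R2) it is not in $V$, and almost surely it is
not orthogonal to $\nu'$.

The two vertices in $\pm F_0$ account for at most $2\binom kj$ faces. This is
$o(f)$, because a centrally symmetric simple $k$-polytope has at least
$2^s\binom kj$ faces of dimension $j$, by Stanley's theorem \cite{Stan}.

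For $F\ne\pm F_0$, the pair $(u,\lambda)$ attached to $F$ and $\nu'$ lies in
$\mathcal N=W^\perp\times V^\perp$. Put $u'=P_Uu$ and $\lambda'=P_U\lambda$; then
$\ip{u'}{\lambda'}=\ip u\lambda$. By (R2), $P_U(\operatorname{aff}F\cap W^\perp)$
is an affine subspace of $U$ of dimension $d-1$ which misses the origin, and
$(u',\lambda')$ is its pair in the sense of Lemma~\ref{lem:rho}. Applying that
lemma in $U$, and changing variables back to $(u,\lambda)$, we find that these
faces contribute to the conditional mean of $Z/f$ the amount
\begin{equation}\label{eq:R}
\frac1f\sum_{F\ne\pm F_0,\,J}\ \int_{K_{F,J}\cap\mathcal N}
(2\pi)^{-(n-3)/2}\,\bar B\,\mathcal J\,(\eta'+|\zeta'|)\,e^{-\mathcal H}.
\end{equation}
Here $\mathcal J\le1$ is the Jacobian of $(u,\lambda)\mapsto(u',\lambda')$,
$$\mathcal H=\tfrac12|u-P_Vu|^2+\tfrac12|\lambda-P_W\lambda|^2+|\ip u\lambda|,$$
and $\bar B$ is the conditional mean of $B$ given $(u',\lambda')$, for
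invariantly distributed $X'$. We write $\mathcal R(\mathcal B)$ for the part of
(\ref{eq:R}) coming from a set $\mathcal B$ of quadruples $\omega$. We must show
that the total is at most $1+o(1)$.

\head{Step 1. The factor $\bar B$.}
Apply Lemma~\ref{lem:det} in $U$ to $(u',\lambda')$. It produces a vector
$\theta'$, a factor $D_1=D(L_0')$, and subspaces $X'',L'',L_0''$ of a space of
dimension $n-6$. By (\ref{eq:incl}), $L''^\perp\cap L_0''$ has dimension
$q\ge|S\setminus S_0|-6$. Given also $\theta'$ and $|P_{X'}\lambda'|$, the mean
of $B$ is
$$\binom{n-3}{k-2}\binom{n-6}{k-4}D_1^2\,\ex[X'',L'']^2[X'',L_0'']^2
\le(1+o(1))\frac{(1-\delta)\,n^2D_1^2}{(q+1)(q+2)}.$$
In particular it is always at most $Cn^2$.

Suppose that $\omega$ is $\eps$-typical. By (\ref{eq:incl}), $P_{L_0'}=P_{L_0}$
on $\mathcal E^\perp$. So by (T4) the compression of $P_{L_0'}$ to
$\spn(u',\lambda')$ is $(1-\delta)\Id+O(\eps)$. By Lemma~\ref{lem:det}(ii) and
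concentration on the sphere, the same holds on $\spn(u',\lambda',\theta')$
outside an event of negligible probability. Then
$D_1^2=\delta^2(1-\delta)+O(\eps)$, and (T2) gives $\bar B\le1+O(\eps)$.

\head{Step 2. Thickening.}
The part of (\ref{eq:R}) where $|u'|+|\lambda'|>C_1\sqrt n$ is negligible for
large $C_1$, since there are at most $5^n$ pairs $(F,J)$ and the density in
Lemma~\ref{lem:rho} has Gaussian tails. We discard it. By (R2), all remaining
points satisfy $|u|+|\lambda|\le n^C$.

Take $C_2$ large compared with this $C$, and let $\gamma=n^{-C_2-1}$. The cone
$K=K_{F,J}$ contains the unit ball of $\spn K$ centered at $(2z,2z)$. Consider
the map
$$\big((u,\lambda),y\big)\mapsto(u,\lambda)+\gamma(2z,2z)+y,$$
where $(u,\lambda)\in K\cap\mathcal N$, and $y$ runs through the ball of radius
$\gamma$ in the three-dimensional orthogonal complement of
$\mathcal N\cap\spn K$ in $\spn K$. It is a measure preserving injection into
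$K$. It moves points by at most $n^{-C_2}$, changes $\mathcal H$ by at most $1$,
and has $\eta\ge\gamma$ on its image. Let $\mathcal B^+$ be the set of points of
the cones within distance $n^{-C_2}$ of the remaining points of
$\mathcal B\cap\mathcal N$. Then
\begin{equation}\label{eq:thick}
\mathcal R(\mathcal B)\le n^C\int_{\mathcal B^+}
e^{(|P_Vu|^2+|P_W\lambda|^2)/2}\,d\mu.
\end{equation}

\head{Step 3. Large overlaps.}
Let $\mathcal B$ be the set where $|P_Vu|^2+|P_W\lambda|^2\ge\eps'^2n$. We show
that $\mathcal R(\mathcal B)$ is negligible for every fixed $\eps'>0$.

Approximate $(P_Vu,P_W\lambda)$, to within $n^{-C_2}$, by a point $(a,b)$ of a
net in $V\times W$ of polynomial size. Put $y=a+b$, so that
$|y|\ge\eps'\sqrt n/2$. By (R1) and the Paley--Zygmund inequality,
\begin{equation}\label{eq:spread}
|y_i|\ge\frac{|y|}{2\sqrt n}\ge\frac{\eps'}4\quad
\text{for at least $cn$ indices }i.
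\end{equation}
On $\mathcal B^+$ we have $\ip{u-a}{\lambda-b}=\ip u\lambda+O(1)$. Hence
$\mathcal H\ge\sum Q(u_i-a_i,\lambda_i-b_i)-O(1)$, whichever $\kappa\in[0,1]$ is
used in $Q$. By (\ref{eq:thick}) it suffices to show, uniformly in $x,a,b$, that
$\Omega/f$ is negligible, where
$$\Omega=(2\pi)^{-n/2}\sum_{F,J}\int
e^{-\sum Q(u_i-a_i,\lambda_i-b_i)}\,du_{S^c}\,d\lambda_S.$$
The integral is over the part of $K_{F,J}$ on which $\max|u_i|=x$,
$|u-a|\le2C_1\sqrt n$ and $|P_Eu-a|\le1$.

Suppose first that $\lim\tau/t<1$. Take $\kappa=\tau/t$ and drop the last two
conditions. The three terms of $\Psi$ correspond to $i\in S^c$,
$i\in S\setminus J$ and $i\in J$. Expanding the product therefore gives
$$\varpi^s\kappa^j\,\Omega\le(2\pi)^{-n/2}\prod_{i=1}^n
\Psi(-x-a_i,\,x-a_i,\,-b_i).$$
By (\ref{eq:spread}) and Lemma~\ref{lem:site}, $\Omega\le n^C(1-c)^{cn}f$.

Suppose now that $\tau/t\to1$, and take $\kappa=1$. By (\ref{eq:ttau}),
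$j/d=(1-\Phi(t))/\Phi(t)+o(1)$. So $\Lambda=e^{o(n)}$, and $p=e^{o(n)}$ by
Corollary~\ref{cor:const}. The exponent in $\Omega$ is now
$-\sum(u_i+\lambda_i-y_i)^2/2$. Fix $S\setminus J$. At any other index, the sum
$u_i+\lambda_i$ runs once through $\R$, and $u_i$ is the nearest point to it in
$[-x,x]$.

Let $\pi_0=s/n\ge c$, and let $u_1,\dots,u_n$ be independent variables as
follows: $u_i=\pm x$ with probability $\pi_0/2$ each, and otherwise $u_i$ is the
nearest point to $y_i+g_i$ in $[-x,x]$. The first alternative occurs exactly $s$
times with probability at least $1/(n+1)$. Therefore
$\Omega\le(n+1)2^s\binom ns\pr(\mathcal G)$, where $\mathcal G$ is the event
$$\#\{i:|u_i|<x\}=d,\qquad|u-a|\le2C_1\sqrt n,\qquad|P_Eu-a|\le1.$$
It remains to see that $\pr(\mathcal G)$ is negligible. If $x$ is below a small
constant, this follows from the first condition. If $x$ is above a large
constant, it follows from the second, because $|u_i-a_i|\ge x$ with probability
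at least $\pi_0/2$.

In between, let $\bar u=\ex u$. Each $\bar u_i$ is an odd increasing function of
$y_i$ with slope at most $1-\pi_0$, and $y_i\bar u_i\ge c\min(y_i^2,|y_i|)$. With
(\ref{eq:spread}) this gives
$$|\bar u|^2\le(1-\pi_0)\ip{\bar u}y,\qquad\ip{\bar u}y\ge c(\eps')\sqrt n\,|y|.$$
Put $\Delta=|P_E\bar u-a|$. Since $a\perp b$, we have
$\ip{\bar u}y\le|a|^2+\Delta|y|$. Also $|a|^2\le\ip{\bar u}a+\Delta|a|$, whence
$|a|^2\le|\bar u|^2+2\Delta|y|$. Thus $\pi_0\ip{\bar u}y\le3\Delta|y|$, and
$\Delta\ge c(\eps')\sqrt n$. By Hoeffding's inequality the third condition in
$\mathcal G$ has negligible probability.

\head{Step 4. Small overlaps.}
Fix a small $\eps$, and consider the set where
$|P_Vu|^2+|P_W\lambda|^2\le\eps'^2n$. Let $\mathcal B$ be its part which is not
$\eps$-typical. No point of $\mathcal B^+$ is $\eps/2$-typical. By
(\ref{eq:thick}) and Lemma~\ref{lem:typ},
$\mathcal R(\mathcal B)\le n^Ce^{\eps'^2n-c(\eps)n}$. This is negligible once
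$\eps'$ is small enough in terms of $\eps$.

Now let $\omega$ be $\eps$-typical. By (T2) and (T3), the compressions to $E$ of
$P_L$ and of $P_{\spn F}$ are $(1-\delta)\Id+O(\eps)$, and that of $P_S$ is
$\delta\,\Id+O(\eps)$. This has three consequences.

First, $P_U$ has Jacobian $\delta+O(\eps)$ on $\spn F\cap W^\perp$, and Jacobian
$\sqrt{1-\delta}+O(\eps)$ on $\R^S\cap V^\perp$. So
$\mathcal J=\delta\sqrt{1-\delta}+O(\eps)$.

Second, the map $(u,\lambda)\mapsto(P_Wu,P_V\lambda)$ on $\spn K_{F,J}$, whose
kernel is the space over which we integrate, has coarea factor
$$|P_{\spn F}w|\,\det(P_VP_S|_V)^{1/2}=\delta\sqrt{1-\delta}+O(\eps).$$

Third, $\eta'=\dist(u,V+(L\cap W^\perp))$ lies between $\dist(xz,P_SV)$ and
$$\dist(u,L\cap W^\perp)=\big(\eta^2+x^2\ip zw^2/|P_Lw|^2\big)^{1/2}.$$
By (T3) both are $(1+O(\eps))\eta$. As $\eta'\zeta'=\eta\zeta$, we get
$\eta'+|\zeta'|=(1+O(\eps))(\eta+|\zeta|)$.

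By Step 1 and the coarea formula, the typical points with small overlap
contribute to (\ref{eq:R}) at most
$$(1+O(\eps))\,(2\pi)^{3/2}\delta^2(1-\delta)
\int\psi(a,b)\,e^{(|a|^2+|b|^2)/2}\,da\,db,$$
with the domain of integration of Lemma~\ref{lem:local}. By that lemma, the upper
limit of (\ref{eq:R}) is at most $1+O(\eps)$. All the estimates are uniform over
regular data, and $\eps$ is arbitrary. This proves Proposition~\ref{prop:cond},
and with it Theorem~\ref{thm:lln}.\qed

\head{Remarks}

1. Theorems \ref{thm:mean} and \ref{thm:lln} together give each face number of
the convex hull of $\pm G_1,\dots,\pm G_n$ in $\R^k$, with $k$ proportional to
$n$, up to a factor $1+o(1)$ and with probability tending to $1$. Equivalently, a
single Gaussian $k\times n$ matrix recovers by $\ell_1$-minimization a fraction
$(1+o(1))p$ of the signed supports of size $s$. This includes the critical
window, and the range beyond it where $p$ is exponentially small.

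2. It is natural to expect (\ref{eq:lln}) uniformly in all $0\le j<k<n$. The
estimates of this section use that $k/n$ stays away from $0$ and $1$, and we
leave the remaining ranges open.

\end{document}
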